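\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oLambda}{\overline{\Lambda}}
\newcommand{\olambda}{\overline{\lambda}}
\newcommand{\oM}{\overline{\cM}}
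\newcommand{\fa}{\operatorname{fa}}

\title{A Finiteness Theorem for Linear Causal Models With Arbitrarily Structured Latent Variables and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to Euclidean closure, there are only finitely many linear structural equation models for the covariance matrix of $p$ observed variables. The latent variables may be arbitrary in number, may have observed or latent causes, and may form feedback loops. More precisely, every directed graph can be reduced to one whose number of latent nodes is bounded by a computable function of $p$. The reduction preserves all equality and non-strict inequality constraints on observational and interventional covariance matrices, as well as every rational formula that identifies a semi-direct effect. It thus provides a faithful substitute for the canonical model, which preserves neither constraints nor identifiability in general. We also show that any such bound grows at least exponentially in $p$. The main tool is a Carath\'eodory-type theorem for transfer matrices of directed networks, whose proof uses the directed grid theorem.
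\end{abstract}

\section{Introduction}

Nothing in the definition of a causal model limits the size of its unobserved part. A theory that covers all models on a given set of observed variables therefore needs a reduction to a manageable family of graphs. For nonparametric acyclic models such reductions are classical \citep{verma1990}. In particular, \citet{evans2016} showed that the latent variables may be taken to be source nodes with distinct sets of children, so that only finitely many models exist. For linear models it is customary to proceed likewise and pass to a \emph{canonical model} whose latent nodes are sources \citep{hoyer2008}. However, \citet{sturma2025} showed that this step can change the model, and that it can both create and destroy identifiability. Their latent-subgraph criterion therefore works on the original graph. This leaves a basic question: does any bounded amount of latent structure suffice for linear models, or do larger graphs keep producing new ones?

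We adopt the setting of \citet{sturma2025}. Let $G=(\cO\sqcup\cL,D)$ be a directed graph without self-loops, with $p=|\cO|$ observed nodes and latent nodes $\cL$. Directed cycles are allowed. The variables satisfy $X=\Lambda^\top X+\varepsilon$, where $\Lambda$ is supported on $D$ and the errors are independent with positive variances, collected in a diagonal matrix $\Phi$. Eliminating the latent variables gives $X_\cO=\oLambda^\top X_\cO+\eta$, where $\eta$ has covariance matrix $\Omega$ and
\begin{equation}\label{eq:pair}
\begin{aligned}
\oLambda&=\Lambda_{\cO,\cO}+\Lambda_{\cO,\cL}(I-\Lambda_{\cL,\cL})^{-1}\Lambda_{\cL,\cO},\\
\Omega&=\Lambda_{\cL,\cO}^\top(I-\Lambda_{\cL,\cL})^{-\top}\Phi_{\cL,\cL}(I-\Lambda_{\cL,\cL})^{-1}\Lambda_{\cL,\cO}+\Phi_{\cO,\cO}.
\end{aligned}
\end{equation}
The entries $\olambda_{vw}$ are the \emph{semi-direct effects}. The covariance matrix of $X_\cO$ is $\Sigma=(I-\oLambda)^{-\top}\Omega(I-\oLambda)^{-1}$.

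\begin{example}
Suppose that $v_1$ and $v_2$ affect $v_3$ and $v_4$ only through one latent node. Then a $2\times2$ block of $\oLambda$ has rank at most one. When all latent nodes are sources, $\oLambda$ ranges over a coordinate subspace, and this constraint cannot be expressed. Deeper latent structures produce sums and products of such low-rank blocks, and feedback adds matrix inverses. The positivity of the error variances contributes inequalities.
\end{example}

Our main result, Theorem~\ref{thm:main}, answers the question for all directed graphs. There is a computable function $\ell$ such that every graph with $p$ observed nodes can be reduced to one with at most $\ell(p)$ latent nodes, without changing the closure of the set of pairs $(\oLambda,\Omega)$. Hence there are finitely many closed models for each $p$, and they can be listed. We know of no earlier bound that preserves the closed model.

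The closest earlier results concern rank constraints. By trek separation, generic ranks of covariance submatrices are sizes of minimum cuts \citep{sullivant2010}, and minimum cuts between terminals can be represented in graphs of polynomial size \citep{kratsch2020,he2021}. Ranks do not determine the model, and we show that no polynomial bound holds for the model itself. For planar networks with positive weights, \citet{postnikov2006} reduced every network to one of bounded size. Gaussian causal discovery with latent variables relies on structural assumptions \citep{dong2024,ng2024} or on a prescribed bound on the number of latent nodes \citep{khorasani2026}. For non-Gaussian errors, \citet{dai2026} characterized distributional equivalence under arbitrary latent structure. There the full distribution determines the number of latent nodes of an irreducible model, and no bound in terms of $p$ exists.

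Section~\ref{sec:prelim} defines equivalence of graphs and introduces networks. Section~\ref{sec:main} states the main result, its consequences and the lower bound. Section~\ref{sec:networks} presents the main tool, a reduction theorem for networks. Appendix~\ref{app:main} derives the main result from it, and Appendix~\ref{app:other} contains the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

Paths are directed, repeat no node, and may consist of a single node. Walks may repeat nodes. Disjoint paths have no common node. Closures are taken in the Euclidean topology.

\subsection{Equivalence of Graphs}

The parameters $(\Lambda,\Phi)$ range over all real values for which $I-\Lambda_{\cL,\cL}$ and $I-\oLambda$ are invertible. Let $\oM(G)$ be the closure of the resulting set of matrices $\Sigma$. We call it the \emph{closed model}.

\begin{definition}
Let $\cP(G)$ be the closure of the set of pairs $(\oLambda,\Omega)$ in \eqref{eq:pair}. Two graphs $G,G'$ with the same observed nodes are \emph{equivalent} if $\cP(G)=\cP(G')$.
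\end{definition}

Let $\rho$ be a rational map of $(\oLambda,\Omega)$ whose denominators do not vanish identically on $\cP(G)$. By continuity, $\cP(G)$ determines the closure of the set of values of $\rho$. So equivalent graphs have the same closed model. They also impose the same closed constraints on $\Sigma$ jointly with the covariance matrices under interventions on observed nodes, since these are again rational in $(\oLambda,\Omega)$.

A semi-direct effect is \emph{rationally identifiable} if $\olambda_{vw}=f(\Sigma)/g(\Sigma)$ for polynomials $f,g$ and generic parameters. This says that $f(\Sigma)-\olambda_{vw}g(\Sigma)$ vanishes wherever it is defined on $\cP(G)$, while $g(\Sigma)$ does not. Equivalent graphs therefore have the same identification formulas.

\subsection{Networks}

A \emph{network} $N$ is a directed graph without self-loops on a node set $S\sqcup L\sqcup T$. The \emph{inputs} $S$ have no parents and the \emph{outputs} $T$ have no children. Inputs and outputs are \emph{terminals}, and the nodes in $L$ are \emph{internal}. Given real edge weights $\Lambda$ with $I-\Lambda$ invertible, each $y\in L\cup T$ carries the equation
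\[
x_y=\sum_{a\to y}\lambda_{ay}x_a .
\]
The \emph{family} $\fa(y)$ consists of $y$ and its parents, that is, of the variables in this equation. Put $R=(I-\Lambda)^{-1}$. The \emph{transfer matrix} is $M=R_{S,T}$, so that $x_T=M^\top x_S$. We write $\cY(N)$ for the closure of the set of transfer matrices. To show that $\cY(N)$ lies in a closed set, it suffices to consider generic weights.

As a power series, $R_{ab}$ is the sum of the weights of all walks from $a$ to $b$. Decompositions of walks thus give identities between rational functions. We also use the following standard fact \citep{woude1991}.

\begin{lemma}\label{lem:rank}
In any directed graph, the generic rank of $R_{A,B}$ is the maximal number of disjoint paths from $A$ to $B$.
\end{lemma}

\subsection{Specializations}

\begin{definition}
A network $H$ with the same inputs, internal nodes and outputs as $N$ is a \emph{specialization} of $N$ if there is a permutation $\pi$ of $L\cup T$ such that $\fa_H(y)\subseteq\fa_N(\pi(y))$ for all $y$. The network $N$ is \emph{reducible} if it has a specialization $H$ with fewer edges and $\cY(H)=\cY(N)$.
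\end{definition}

If $\pi(y)\ne y$, then $y\to\pi(y)$ is an edge of $N$. So the nontrivial cycles of $\pi$ are directed cycles of internal nodes. Solving each equation on such a cycle for the preceding variable is called \emph{reversing the cycle} \citep{lacerda2008}. A specialization is thus obtained by reversing disjoint cycles and then deleting edges. A specialization of a specialization is a specialization, and the specializations of an acyclic network are its spanning subgraphs.

\begin{lemma}\label{lem:spec}
If $H$ is a specialization of $N$, then $\cY(H)\subseteq\cY(N)$.
\end{lemma}
\begin{proof}
Fix weights for $H$. Write the equation of $y$ as $\sum_ak_{ay}x_a=0$, with $a$ ranging over $\fa_N(\pi(y))$. Whenever the coefficient of $x_{\pi(y)}$ is zero, replace it by $\delta\neq0$. Dividing by this coefficient gives an equation of $N$ for the node $\pi(y)$. For small $\delta$ the system is still uniquely solvable given $x_S$, and its transfer matrix tends to that of $H$ as $\delta\to0$.
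\end{proof}

An internal node is \emph{branching} if it has at least two parents or at least two children. The \emph{size} $\|N\|$ is the number of edges incident with a terminal or a branching node. The non-branching internal nodes form disjoint paths and cycles. To \emph{contract} $N$, delete those of these paths and cycles that have no edge to the rest of the network, and replace each remaining path by a single node. Contraction preserves $\cY(N)$ and leaves at most $2\|N\|$ internal nodes.

We use the same terms for the latent nodes of a graph $G$. Contraction also preserves $\cP(G)$. Indeed, the last variable on a non-branching path is a multiple of the parent of the path, if there is one, plus an independent error of arbitrary positive variance.

\section{Bounding the Number of Latent Variables}\label{sec:main}

We now state the main result. It is proved in Appendix~\ref{app:main}.

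\begin{theorem}[Finiteness]\label{thm:main}
There is a computable function $\ell$ such that every directed graph $G$ with $p$ observed nodes is equivalent to a graph $G'$ with at most $\ell(p)$ latent nodes. The graph $G'$ is obtained from $G$ by reversing disjoint cycles of latent nodes, deleting edges, and contracting. If $G$ is acyclic, then so is $G'$.
\end{theorem}

\begin{example}
Reversals are needed. Let $h_1\rightleftarrows h_2\rightleftarrows\cdots\rightleftarrows h_m$ be latent, and add the edges $v_1\to h_1\to v_4$ and $v_3\to h_m\to v_2$. Every latent node is branching, and deleting any edge forces $\olambda_{v_1v_2}=0$ or $\olambda_{v_3v_4}=0$. So deletion and contraction achieve nothing, however large $m$ is; compare \citet{han2009}. If we first reverse the cycle $h_2\rightleftarrows h_3$, its two edges can be deleted without destroying either effect. The paths $h_1\to h_3\to h_4$ and $h_4\to h_2\to h_1$ remain, and $h_2,h_3$ are no longer branching.
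\end{example}

\begin{remark}
Effects between latent variables are covered as well. Given a set $A\subseteq\cL$ of interest, apply the theorem with $\cO\cup A$ in place of $\cO$. The covariance matrix of $X_{\cO\cup A}$ and the total effects within $\cO\cup A$ are rational in the enlarged pair $(\oLambda,\Omega)$. All rational relations between these quantities are therefore retained by a graph with at most $\ell(p+|A|)$ further latent nodes.
\end{remark}

Statements about all latent variable models now become statements about a finite list.

\begin{corollary}
For every $p$, there are finitely many sets $\cP(G)$ and finitely many closed models $\oM(G)$, and a list of them can be computed from $p$. In particular, it is decidable whether a semialgebraic set defined over $\mathbb{Q}$ is the closed model of some graph.
\end{corollary}
\begin{proof}
Enumerate the graphs with at most $\ell(p)$ latent nodes. By the Tarski--Seidenberg theorem, their sets $\cP(G)$ and $\oM(G)$ are semialgebraic and can be computed and compared.
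\end{proof}

\begin{corollary}
Let $\hat\Sigma_k$ be the sample covariance matrix of $k$ independent draws from $\mathcal N(0,\Sigma)$. Accept a graph $G$ if the distance from $\hat\Sigma_k$ to $\oM(G)$ is at most $k^{-1/4}$. With probability tending to one, the accepted graphs, among all graphs with any number of latent nodes, are exactly those with $\Sigma\in\oM(G)$.
\end{corollary}
\begin{proof}
By finiteness, the closed models that do not contain $\Sigma$ have distance at least some $\delta>0$ from it. The conclusion holds once $\|\hat\Sigma_k-\Sigma\|\le k^{-1/4}<\delta/2$.
\end{proof}

The bound cannot be polynomial, even if only the closed model is to be preserved. The proof counts the cones studied by \citet{drton2010}.

\begin{proposition}\label{prop:lower}
For $p\ge4$, there is an acyclic graph $G$ such that every graph $G'$ with $\oM(G')=\oM(G)$ has at least $2^{p/2}/\sqrt{p+1}-p$ latent nodes.
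\end{proposition}
\begin{proof}
Let $k=\lfloor p/2\rfloor$. For a collection $\cF$ of $k$-subsets of $\cO$, let $G_\cF$ have one latent source with children $F$ for each $F\in\cF$, and no other edges. Its closed model is the set of matrices $\Delta+\sum_{F\in\cF}w_Fw_F^\top$, where $\Delta$ is diagonal and nonnegative and $w_F$ is supported on $F$. This set is closed because the trace bounds all terms.

Let $u$ be the indicator vector of a $k$-set $F_0$. If $uu^\top$ is such a sum, then every term is a multiple of $uu^\top$. Since $k\ge2$, this forces $\Delta=0$ and $F_0\in\cF$. Conversely, $uu^\top$ is such a sum if $F_0\in\cF$. So the graphs $G_\cF$ have $2^{\binom pk}$ distinct closed models. Graphs with at most $l$ latent nodes have at most $2^{(p+l)^2}$ closed models. To cover all $G_\cF$, we need $(p+l)^2\ge\binom pk\ge2^p/(p+1)$.
\end{proof}

\section{Reduction of Networks}\label{sec:networks}

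Theorem~\ref{thm:main} rests on the following result.

\begin{theorem}\label{thm:network}
There are computable functions $s$ and $\nu$ with the following properties. Fix terminal sets with $|S|,|T|\le n$.
\begin{itemize}
\item[(a)] The networks with these terminals have at most $\nu(n)$ distinct sets $\cY(N)$.
\item[(b)] Each such network $N$ has a specialization $H$ with $\cY(H)=\cY(N)$ and $\|H\|\le s(n)$.
\end{itemize}
\end{theorem}

We show that a large network contains one of three configurations, and that each of them allows us to remove an edge. The plan follows the irrelevant vertex method of \citet{robertson1995}. The lemmas in this section are proved in Appendix~\ref{app:other}. Throughout, networks have at most $n$ inputs and at most $n$ outputs, and $n\ge2$.

\subsection{Three Configurations}

\begin{definition}[Wall]
A \emph{wall of order $k$} consists of disjoint directed cycles $C_1,\dots,C_k$ and disjoint paths $P_1,\dots,P_{2k}$. Each intersection $C_i\cap P_j$ is a nonempty path. Each cycle meets $P_1,\dots,P_{2k}$ in this cyclic order. The path $P_j$ meets $C_1,\dots,C_k$ in this order if $j$ is odd, and in the opposite order if $j$ is even.
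\end{definition}

\begin{lemma}\label{lem:wall}
There is a computable $k(n)$ such that every network containing a wall of order $k(n)$ is reducible.
\end{lemma}

\begin{definition}[Chain]
The \emph{boundary} $\partial X$ of a node set $X$ is the set of edges with exactly one end in $X$. A \emph{chain of length $m$ and width $w$} is a sequence $X_0\supset X_1\supset\cdots\supset X_m$ of sets of internal nodes such that $|\partial X_i|\le w$ for all $i$ and each $X_{i-1}\setminus X_i$ contains a branching node.
\end{definition}

\begin{lemma}\label{lem:chain}
There is a computable $m(w)$ such that every network containing a chain of length $m(w)$ and width $w$ is reducible.
\end{lemma}

To describe networks without a large wall, we use the directed grid theorem in the following form.

\begin{theorem}[\citealp{kawarabayashi2015}]\label{thm:grid}
There is a computable function $f$ such that the following holds for every directed graph without a wall of order $k$. For any nonnegative weights on its nodes, one can delete at most $f(k)$ nodes so that each remaining strongly connected component has at most half of the total weight.
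\end{theorem}

The original statement is that large directed treewidth forces a cylindrical grid of order $k$ as a butterfly minor. An explicit bound is given by \citet{hatzel2024}. Undoing the butterfly contractions turns the grid into a wall as defined above. If no set of at most $f(k)$ nodes splits the weight as required, then the heavy components form a haven of order $f(k)+1$, and the directed treewidth is at least $f(k)$ \citep{johnson2001}. From now on, $d=\max\{f(k(n)),1\}$.

\begin{definition}[Guarded cut]
A \emph{guarded cut} is a partition $L=A\sqcup Z\sqcup A'$, with possibly empty parts, such that $|Z|\le d$ and there is no edge from $A'$ to $A$. Its \emph{edges} are the edges from $S\cup Z\cup A$ to $T\cup Z\cup A'$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $E$ be the set of edges of a guarded cut of $N$.
\begin{itemize}
\item[(a)] If $|E|>(n+d)^2$, then $\cY(N)=\bigcup_{e\in E}\cY(N-e)$.
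\item[(b)] If Theorem~\ref{thm:network}(a) holds for $n+d$ and $|E|>\nu(n+d)(n+d)^2$, then $N$ is reducible.
\end{itemize}
\end{lemma}

\subsection{Combining the Configurations}

\begin{lemma}\label{lem:structure}
Suppose that $N$ has no wall of order $k(n)$ and that every guarded cut has at most $c$ edges. If $N$ has at least $(d+3)^m$ branching nodes, then it contains a chain of length $m$ and width $8c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Suppose that $N$ is not reducible and that every guarded cut has at most $c$ edges. By Lemmas~\ref{lem:wall}, \ref{lem:chain} and~\ref{lem:structure}, it has fewer than $(d+3)^{m(8c)}$ branching nodes. The guarded cuts with $|Z|\le1$ and with $A$ or $A'$ empty show that at most $2c$ edges meet any given internal node, and that at most $2c$ edges meet the terminals. Therefore
\begin{equation}\label{eq:size}
\|N\|\le 2c\,(d+3)^{m(8c)}.
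\end{equation}

For (a), take $c=(n+d)^2$. By Lemma~\ref{lem:cut}(a) and induction on the number of edges, every set $\cY(N)$ is a union of sets $\cY(H)$ with $H$ satisfying \eqref{eq:size}. After contraction, these networks $H$ have boundedly many nodes. So there is a computable bound on the number of sets $\cY(H)$, and hence on the number of their unions. This proves (a) for all $n$.

For (b), take $c=\nu(n+d)(n+d)^2$. Among the specializations $H$ of $N$ with $\cY(H)=\cY(N)$, choose one with the fewest edges. It is not reducible, so by Lemma~\ref{lem:cut}(b) its guarded cuts have at most $c$ edges. Thus $H$ satisfies \eqref{eq:size}.
\end{proof}

\section{Discussion}

We have shown that a bounded number of latent variables accounts for everything that linear structural equations imply about the second moments of $p$ observed variables, up to closure. Unlike canonicalization, the reduction retains the constraints of the model and its identification formulas.

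The result is structural and does not give a practical algorithm. Our bound $\ell(p)$ is far larger than the exponential lower bound of Proposition~\ref{prop:lower}, and it would be interesting to know whether a singly exponential bound holds. For acyclic graphs the grid theorem is not needed, because all strongly connected components are single nodes.

Two further questions concern the limits of the method. First, Lemma~\ref{lem:spec} passes to a limit, and we do not know whether finiteness holds without taking closures. Second, our proof lets edge weights take both signs. It does not cover models in which the signs of some effects are prescribed.

\appendix

\section{Proof of Main Result}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $B\subseteq\cL$, define a network $N_B(G)$ with internal nodes $\cL$ as follows. Split each observed node into an input, which keeps its outgoing edges, and an output, which keeps its incoming edges. For each $h\in B$, add a \emph{noise input} whose only child is $h$. The rows of the transfer matrix that belong to observed inputs form $\oLambda$. Write $Q$ for the remaining rows, and let $\cP_B(G)$ be the closure of
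\begin{equation}\label{eq:PB}
\Bigl\{(\oLambda,\;Q^\top Q+\Delta):\ \tbinom{\oLambda}{Q}\in\cY(N_B(G)),\ \Delta\text{ diagonal and nonnegative}\Bigr\}.
\end{equation}
The squared weight of the noise edge into $h$ plays the role of the error variance of $h$. Hence $\cP_\cL(G)=\cP(G)$, and $\cP_B(G)$ increases with $B$. The set \eqref{eq:PB} does not depend on the order of the noise inputs.

\medskip
\textbf{Claim 1.} There is a set $B$ with $\cP_B(G)=\cP(G)$ whose cardinality is bounded by a computable function of $p$.

\smallskip
Let $r=\binom{p+1}2$. For $B=\cL$ and fixed weights, $Q^\top Q$ is a sum of one symmetric matrix for each latent node. By Carath\'eodory's theorem for cones, it is a nonnegative combination of at most $r$ of these matrices. Rescaling the noise edges realizes this combination. Since a finite union of closed sets is closed,
\[
\cP(G)=\bigcup_{|B|\le r}\cP_B(G).
\]
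By Theorem~\ref{thm:network}(a), at most $(r+1)\nu(p+r)$ distinct sets occur on the right. Choose one index set for each, and let $B$ be their union.

\medskip
Apply Theorem~\ref{thm:network}(b) to $N_B(G)$. We obtain a specialization $H$, with permutation $\pi$, such that $\cY(H)=\cY(N_B(G))$ and $\|H\|\le s(p+|B|)$. Delete the noise inputs from $H$ and merge the two copies of each observed node. This gives a graph $G_1$ that arises from $G$ by reversing latent cycles and deleting edges.

\medskip
\textbf{Claim 2.} $\cP(G_1)=\cP(G)$.

\smallskip
In $H$, the noise input of $h$ has no child other than possibly $\pi^{-1}(h)$. After relabeling noise inputs, $H$ is therefore a subgraph of $N_{\pi^{-1}(B)}(G_1)$. This gives $\cP(G)=\cP_B(G)\subseteq\cP(G_1)$. With the same relabeling, $N_\cL(G_1)$ is a specialization of $N_\cL(G)$. Lemma~\ref{lem:spec} gives $\cP(G_1)\subseteq\cP(G)$.

\medskip
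Finally, contract $G_1$. The resulting graph $G'$ is equivalent to $G$ and has at most $2s(p+|B|)$ latent nodes. If $G$ is acyclic, then $\pi$ is the identity and $G'$ is acyclic.
\end{proof}

\section{Other Proofs}\label{app:other}

\subsection{Guarded Cuts and the Construction of Chains}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $N^Z$ be obtained by splitting each $z\in Z$ into an input, with the outgoing edges of $z$, and an output, with the incoming edges. Its transfer matrix $M^Z$ has at most $(n+d)^2$ entries, and
\[
M=M^Z_{S,T}+M^Z_{S,Z}(I-M^Z_{Z,Z})^{-1}M^Z_{Z,T}.
\]
The same formula holds for every spanning subgraph of $N$. For generic weights of $N$, its right side is continuous at $M^Z$. Consequently, for spanning subgraphs $N_1,\dots,N_j$,
\begin{equation}\label{eq:close}
\cY(N^Z)=\bigcup_i\cY(N_i^Z)\quad\Longrightarrow\quad\cY(N)=\bigcup_i\cY(N_i).
\end{equation}

In $N^Z$, no edge of $E$ lies on a cycle, and every walk from an input to an output uses exactly one edge of $E$. So $M^Z=\sum_{e\in E}\lambda_eQ_e$, where the matrices $Q_e$ depend only on the weights outside $E$. The same sum can be formed from at most $(n+d)^2$ of the $Q_e$. Writing $N_{E'}$ for the network with $E\setminus E'$ deleted, we obtain
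\[
\cY(N^Z)=\bigcup_{E'\subseteq E,\ |E'|\le(n+d)^2}\cY(N^Z_{E'}).
\]
Together with \eqref{eq:close}, this proves (a). For (b), at most $\nu(n+d)$ distinct sets occur in this union. Choose one $E'$ for each, and let $E''$ be their union. Then $E''\ne E$ and $\cY(N^Z_{E''})=\cY(N^Z)$. By \eqref{eq:close}, $N$ is reducible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We first show that every $X\subseteq L$ with $|X|\ge2$ and $|\partial X|\le8c$ has a partition into at most $d+3$ proper subsets, each with at most $8c$ boundary edges.

Give $x\in X$ a weight equal to $1/(|X|+1)$ plus the number of edges of $\partial X$ at $x$. Give all other nodes weight zero. The total weight is less than $8c+1$. Apply Theorem~\ref{thm:grid} to the graph induced on $L$, and let $Z$ be the deleted set. Order the remaining strongly connected components topologically. Let $A_1$ be the longest initial run of components with at most half of the total weight, let $A_2$ be the next component, if any, and let $A_3$ be the rest. Each $A_i$ has at most half of the total weight.

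Every edge that does not lie within one $A_i$ is an edge of one of the four guarded cuts whose first part is $\emptyset$, $A_1$, $A_1\cup A_2$ or $A_1\cup A_2\cup A_3$. So there are at most $4c$ such edges. Partition $X$ into the sets $X\cap A_i$ and the singletons in $X\cap Z$. These are proper subsets of $X$. Each singleton has at most $4c$ boundary edges. By the weight condition, at most $4c$ edges of $\partial X$ meet $X\cap A_i$, and so $|\partial(X\cap A_i)|\le8c$.

Now start with $X=L$, for which $|\partial L|\le2c$, and repeatedly pass to a part with the most branching nodes until a singleton is reached. Each step divides the number of branching nodes by at most $d+3$. So this number strictly decreases in at least $m$ steps, and these steps give the chain.
\end{proof}

\subsection{Ladders and Walls}

A \emph{ladder} consists of $n$ disjoint paths with at least one edge each, the \emph{rails}, and a sequence of disjoint paths, the \emph{rungs}. A rung of \emph{type} $(a,b)$ leads from rail $a$ to a different rail $b$ and meets the rails only at its ends. Along each rail, the ends of rungs occur in the order of the sequence. Let $\gamma$ be the $n\times n$ matrix of path sums from the first nodes to the last nodes of the rails.

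\begin{lemma}\label{lem:ladder}
Let $\cE$ be a set of types. Let $\cA$ be the algebra of real $n\times n$ matrices supported on the reflexive and transitive closure of $\cE$. There is a sequence of at most $q(n)=n^22^n$ types from $\cE$ such that, for any ladder with rungs of these types, the matrices $\gamma$ form a dense subset of $\cA$.
\end{lemma}
\begin{proof}
Let $e_{ab}(t)$ be the identity matrix with an additional entry $t$ in position $(a,b)$. A rung of type $(a,b)$ contributes an arbitrary factor $e_{ab}(t)$ to $\gamma$, and the rails contribute arbitrary diagonal factors. Invertible diagonal factors can be moved past the others by rescaling $t$.

A generic matrix in $\cA$ has nonzero leading principal minors. Gauss--Jordan elimination writes it as a product of a diagonal matrix and at most $n^2$ factors $e_{ab}(t)\in\cA$, in a fixed order. For distinct $a,b,c$, the commutator of $e_{ac}(t)$ and $e_{cb}(1)$ is $e_{ab}(t)$. By induction along a shortest path from $a$ to $b$ in $\cE$, each factor is a product of at most $2^n$ factors with a fixed sequence of types from $\cE$.
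\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Let $q=q(n)$ and $k(n)=\max\{n(2n^2+1),\,q+n\}$. Form $2n^2+1$ disjoint \emph{bands}, each consisting of $n$ consecutive cycles and the segments of the paths $P_j$ between them. Each band is strongly connected.

In each band, choose a ladder as follows. Its rails are the arcs of the $n$ cycles from the first node on $P_1$ to the last node on $P_{2q}$. Its rungs follow the sequence of Lemma~\ref{lem:ladder} for the types $(a,a\pm1)$, and the $i$th rung is a segment of $P_{2i-1}$ or $P_{2i}$. The matrices $\gamma$ of this ladder are dense in $\mathbb R^{n\times n}$. We call the first nodes of its rails \emph{entries} and the last nodes \emph{exits}.

Take a largest collection of disjoint paths from $S$ to the union of the ladders, each meeting this union only at its last node. Discard the at most $n$ ladders in which they end. Perform $n$ such rounds, always with the remaining ladders. Then perform $n$ analogous rounds with paths from the ladders to $T$. At least one ladder survives. Let $W$ be its node set, and let $r\le n$ be the maximal number of disjoint paths from $S$ to $W$.

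\medskip
\textbf{Claim.} There are $r$ disjoint paths from $S$ to the entries of $W$ that meet $W$ only at their last nodes.

\smallskip
Otherwise, by Menger's theorem, some set $Z$ of fewer than $r$ nodes meets all such paths. Each of the first $n$ rounds produced at least $r$ disjoint paths that avoid $W$, and one of them avoids $Z$. The $n$ paths so obtained end in $n$ different bands, and one of these bands avoids $Z$. Moreover, some cycle $C$ in the band of $W$ avoids $Z$. Among $P_{2q+1},\dots,P_{2q+2n}$, some path in each direction avoids $Z$, and these paths also avoid $W$. We can therefore walk from $S$ to the band that avoids $Z$, through that band to a suitable $P_j$, along $P_j$ to $C$, and along $C$ to an entry of $W$. This walk avoids $Z$ and meets $W$ only at its end, a contradiction.

\medskip
The symmetric claim holds for paths from the exits of $W$ to $T$. Let $U$ be the $S\times W$ matrix of sums over walks that meet $W$ only at their last node. Let $V$ be the $W\times T$ matrix of sums over walks that meet $W$ only at their first node. Then $M=M_0+UR_{W,W}V$, where $M_0$ accounts for the walks that avoid $W$.

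Fix generic weights. Apply Lemma~\ref{lem:rank} to the graph without the edges out of nodes of $W$. By the claim, the columns $U_{\mathrm{in}}$ of $U$ indexed by entries span the column space of $U$. Likewise, the rows $V_{\mathrm{out}}$ indexed by exits span the row space of $V$. Hence
\[
M=M_0+U_{\mathrm{in}}YV_{\mathrm{out}}\qquad\text{for some }Y\in\mathbb R^{n\times n}.
\]

Obtain $H$ by deleting all edges that meet $W$, except the ladder edges, the edges from outside $W$ into entries, and the edges from exits to nodes outside $W$. At least one edge is deleted, because one of $P_1,P_2$ contains no rung of the ladder. Keep the given weights on all remaining edges outside the ladder. The transfer matrix of $H$ is then
\[
M_0+U_{\mathrm{in}}(\gamma^{-1}-R_0)^{-1}V_{\mathrm{out}},
\]
where $R_0$ sums the walks from exits to entries through nodes outside $W$. As the ladder weights vary, $(\gamma^{-1}-R_0)^{-1}$ ranges over a dense subset of $\mathbb R^{n\times n}$. So $M\in\cY(H)$, and $N$ is reducible.
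\end{proof}

\subsection{Chains}

We use a pigeonhole argument in the spirit of \citet{simon1990}. Suppose that the nodes are divided into \emph{levels} $0,\dots,m+1$. Let $g$ assign to each interval $J\subseteq\{1,\dots,m\}$ a number in $\{0,\dots,r\}$, monotonically with respect to inclusion. If $m\ge k^{r+1}$, then some interval $J$ splits into $k$ consecutive intervals on each of which $g$ takes the value $g(J)$. To see this, cut an interval of length $k^{r+1}$ into $k$ equal parts, and pass to a part with a different value if there is one. By monotonicity, this can happen at most $r$ times.

To \emph{stabilize} $g$ means to take these $k$ intervals as the new levels $1,\dots,k$, and to merge the levels below and above $J$ into new levels $0$ and $k+1$. We stabilize four times in total and always write $m$ for the current number of inner levels. The final value of $m$ can be prescribed by choosing the initial value large enough, in a computable way.

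A path \emph{traverses $J$ upward} if it lies in the levels of $J$, its first node has a parent below $J$, and its last node has a child above $J$. Downward traversals are defined symmetrically. We first treat networks in which no edge goes down.

\begin{lemma}\label{lem:oneway}
Let $N$ be a network with levels $0,\dots,m+1$ whose terminals lie in levels $0$ and $m+1$. Suppose that every edge stays in its level or goes up by one. Suppose also that each inner level contains a branching node and is traversed upward by at most $w$ disjoint paths. If $m$ exceeds a computable function of $w$, then $N$ has a proper spanning subgraph $H$ with $\cY(H)=\cY(N)$.
\end{lemma}
\begin{proof}
Stabilize the maximal number of disjoint upward traversals of $J$, and let $r\le w$ be its value. Fix $r$ disjoint paths that traverse $\{1,\dots,m\}$, and call them rails. By Menger's theorem, each inner level $i$ contains a set $Z_i$ of $r$ nodes that meets every walk from a lower to a higher level. It has exactly one node on each rail.

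Let $\cE(J)$ be the set of pairs $(a,b)$ with $a\ne b$ for which some path within the levels of $J$ leads from rail $a$ to rail $b$ and meets the rails only at its ends. Stabilize $|\cE(J)|\le w^2$ so that $m=q(w)+3$, and restrict the rails to the new inner levels. Each inner level still contains a set $Z_i$ as above. It now also contains a rung of every type in $\cE=\cE(\{1,\dots,m\})$. Let $\cA$ be the algebra of Lemma~\ref{lem:ladder} for $\cE$.

Split each walk from level $0$ to level $m+1$ at its first visit to $Z_1$ and its last visit to $Z_m$. This gives
\begin{equation}\label{eq:oneway}
M=M_0+U\,R_{Z_1,Z_m}V,
\end{equation}
where $M_0$, $U$ and $V$ involve no edge with an end in the levels $2,\dots,m-1$. Walks from $Z_1$ to $Z_m$ stay in the inner levels, so $R_{Z_1,Z_m}\in\cA$.

Choose rungs according to the sequence of Lemma~\ref{lem:ladder}, one per level, starting in level $3$. Obtain $H$ by deleting all edges with an end in the levels $2,\dots,m-1$, except those on the rails and the chosen rungs. The branching node in level $2$ loses an edge, so $H$ is a proper subgraph. Formula \eqref{eq:oneway} holds for $H$ with the same $M_0,U,V$, and with $R_{Z_1,Z_m}$ replaced by $Y_1\gamma Y_2$. Here $\gamma$ belongs to the ladder between levels $1$ and $m$. The matrix $Y_1$ sums the walks in level $1$ from $Z_1$ to the last rail nodes of that level, and $Y_2$ is defined symmetrically in level $m$.

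Both $Y_1$ and $Y_2$ lie in $\cA$. For generic weights they are invertible by Lemma~\ref{lem:rank}, and their inverses lie in $\cA$ as well. By Lemma~\ref{lem:ladder}, $\gamma$ can approximate $Y_1^{-1}R_{Z_1,Z_m}Y_2^{-1}$ arbitrarily well. Thus $M\in\cY(H)$.
\end{proof}

For a general chain, we remove all long downward paths by reversing a largest collection of them. Path reversal goes back to \citet{mason1953}; see also \citet{postnikov2006}.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
For $X\subseteq L$, let $N[X]$ be the network with internal nodes $X$ that has a separate input for each edge entering $X$ and a separate output for each edge leaving $X$.

\medskip
\textbf{Claim 1.} If $N[X]$ is reducible, then so is $N$.

\smallskip
Let $H$ be a specialization of $N[X]$ with fewer edges and $\cY(H)=\cY(N[X])$. Replace the edges of $N$ that meet $X$ by those of $H$, identifying each terminal of $H$ with the outer end of the edge it came from. This gives a specialization $N'$ of $N$ with fewer edges. Eliminating the variables in $X$ expresses $M$ as a rational function of the transfer matrix of $N[X]$ and of the weights on edges that do not meet $X$. The same function describes $N'$ in terms of $H$, and it is continuous at the values that arise from generic weights of $N$. So $\cY(N)\subseteq\cY(N')$, and Lemma~\ref{lem:spec} gives equality.

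\medskip
Next, consider disjoint paths in a network $N_1$ from a set $S_0$ of inputs, each with a single child, to a set $T_0$ of outputs. To \emph{reverse} these paths, set $\fa^*(x)=\fa(x')$ whenever $x'$ follows $x$ on one of them. Let the nodes in $T_0$ have no parents, and keep the families of all nodes off the paths. In the resulting network $N_1^*$, the nodes in $S_0$ are outputs, and the nodes in $T_0$ are inputs with a single child. The collection of families and the number of edges are unchanged.

\medskip
\textbf{Claim 2.} If $N_1^*$ has a proper spanning subgraph $H^*$ with $\cY(H^*)=\cY(N_1^*)$, then $N_1$ is reducible.

\smallskip
Identify a transfer matrix with the subspace $\{(x_S,x_T):x_T=M^\top x_S\}$ of $\mathbb R^{S\cup T}$. Let $\widehat\cY$ denote the closure of the set of these subspaces in the Grassmannian. For a fixed set of inputs, $\cY$ and $\widehat\cY$ determine each other. Reversal only solves some equations for a different variable. It matches the generic weights of the two networks and preserves the solution spaces, so it preserves $\widehat\cY$.

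By Lemma~\ref{lem:rank}, the $T_0\times S_0$ minor of the transfer matrix is not identically zero on $\cY(N_1^*)=\cY(H^*)$. So $H^*$ contains $|T_0|$ disjoint paths from $T_0$ to $S_0$. Reversing them gives a network $H$ with the same inputs and outputs as $N_1$, and
\[
\widehat\cY(H)=\widehat\cY(H^*)=\widehat\cY(N_1^*)=\widehat\cY(N_1).
\]
The families of $H$ are contained in distinct families of $N_1$. Hence $H$ is a specialization of $N_1$, and it has fewer edges.

\medskip
We now prepare the chain. Let level $i$ be $X_{i-1}\setminus X_i$, let level $0$ be the complement of $X_0$, and let level $m+1$ be $X_m$. Stabilize the number of edges that join a node below $J$ to a node above $J$, which is at most $w$. Afterwards, an edge that skips one inner level skips all of them. So every edge with an end in an inner level joins equal or consecutive levels. Next, stabilize the maximal number of disjoint downward traversals of $J$, and let $r\le w$ be its value. We may assume that $m$ is a multiple of $4$.

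Let $X$ be the union of the inner levels and let $N_1=N[X]$. Place each terminal of $N_1$ in level $0$ or $m+1$, according to the outer end of its edge. Then $N_1$ has $r$ disjoint paths from inputs in level $m+1$ to outputs in level $0$. Let $N_1^*$ be obtained by reversing them. By Menger's theorem, each inner level $i$ contains a set $Z_i$ of $r$ nodes that meets every path of $N_1$ from a higher to a lower level. It has exactly one node on each of the $r$ paths.

Let $B_i$ be the set of nodes from which a level below $i$ can be reached by a path of $N_1$ that avoids $Z_i$, and put $K_i=B_i\cup Z_i$. The set $K_i$ contains all levels below $i$ and no node above level $i$.

\medskip
\textbf{Claim 3.} No edge of $N_1^*$ enters $K_i$.

\smallskip
By definition, $\fa(y)\subseteq K_i$ for every $y\in B_i$ that is not an input of $N_1$. On each of the $r$ paths, the nodes after the node in $Z_i$ belong to $B_i$. The nodes before it do not, since otherwise a walk from level $m+1$ to a level below $i$ would avoid $Z_i$. So every node of $K_i$ that is not an input of $N_1^*$ has the family of some node in $B_i$, and its parents in $N_1^*$ lie in $K_i$.

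\medskip
Define new levels by taking $K_4$ as the lowest, $K_{4i+4}\setminus K_{4i}$ as level $i$ for $1\le i<m/4$, and the complement of $K_m$ as the highest.

\medskip
\textbf{Claim 4.} With the new levels, $N_1^*$ satisfies the hypotheses of Lemma~\ref{lem:oneway}.

\smallskip
The terminals lie in the lowest and highest levels, and by Claim~3 no edge goes down. The ends of an edge of $N_1^*$ belong to a common family of $N_1$, so their old levels differ by at most $2$. The new level $i$ contains the old levels $4i+1$, $4i+2$ and $4i+3$. Hence no edge skips it.

Let $x$ be a branching node of $N_1$ in the old level $4i+2$. If $x$ has at least two children, it lies in at least three families, and so it is also branching in $N_1^*$. Otherwise $\fa(x)$ has at least three elements. In $N_1^*$ this is the family of $x$ or of one of its former parents, and that node is branching. In both cases the new level $i$ contains a branching node of $N_1^*$.

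Finally, consider a path that traverses the new level $i$ upward. Its first node has a parent of old level at most $4i$, and its last node has old level at least $4i+2$. So some node $y$ on the path has old level at least $4i+2$ and a parent of old level at most $4i+1$. Then $\fa^*(y)=\fa(y')$ for a node $y'$ that is the head of an edge of $N_1$ between the old levels $4i+1$ and $4i+2$. There are at most $w$ such edges, and distinct nodes $y$ give distinct nodes $y'$. So at most $w$ such paths are disjoint.

\medskip
If the original chain is long enough, Lemma~\ref{lem:oneway} gives a proper spanning subgraph of $N_1^*$ with the same set $\cY$. By Claims~2 and~1, the network $N$ is reducible.
\end{proof}

\end{document}
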